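\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}

\title{Collusion-Proof Procurement with Limited Liability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known optimal collusion-proof auctions can leave a seller with a loss. I derive the optimal collusion-proof procurement auction when such losses are ruled out. Sellers are symmetric, the auctioneer would always buy absent collusion, and the ring can make side payments, reallocate the contract, and stay out. If the lowest cost is below a threshold, the auctioneer pays a fixed total, which the winner shares with the losers. Otherwise she buys at cost, with a probability that falls as the cost rises. Every optimal auction buys with the same probabilities. The upper bound comes from a speculator who buys out sellers above a cutoff and withholds their supply. With $N$ sellers, the loss relative to the non-collusive optimum is of order $1/N$, against at least $(\log N)/N$ without a lottery. If truthful bidding must be dominant and losers are unpaid, a collusion-proof auction never buys.
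\begin{description}
\item[Keywords:] collusion, procurement, limited liability, ex post individual rationality, speculation, supply withholding.
\item[JEL Classification Codes:] D44, D82, H57, L41.
\end{description}
\end{abstract}

\section{Introduction}

\subsection{Motivation}
The members of a bidding ring do not know each other's costs, and an auctioneer can turn this against them. Che and Kim (2006) show that collusion then costs her nothing. Pavlov (2008) and Che and Kim (2009) show that this often remains true when the ring also coordinates participation. In effect, the auctioneer offers the ring a fixed price and arranges payments among its members so that no side agreement can improve on them.

These auctions ask sellers to bear losses. Suppose two sellers have costs uniform on $[0,1]$. An optimal auction that always buys pays $2/3$ on average. To resist collusion it must pay $2/3$ at almost every profile of bids, since the ring would otherwise submit the bids that pay most. When both costs exceed $2/3$, some seller loses money. A contractor who can withdraw or default will not honor that outcome.

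This paper asks what the best collusion-proof auction is when no seller may ever lose money. To my knowledge, the question has not been answered for a ring with side payments and a continuum of types.

\subsection{Overview of the Results}
I borrow the language of speculation from Deng (2022). His speculator makes an offer that sellers on one side of a cutoff accept, and then withholds the supply he has acquired. The scheme pays when the gain from withholding exceeds the cost of the offer, which includes overcompensating the inframarginal sellers. Deng uses this comparison to rank two auction formats. I use a similar comparison as a constraint on all auctions. A speculator can pay the sellers above any cost cutoff to give up part of their expected deliveries, and a collusion-proof auction must make every such buyout unprofitable. These constraints reduce the design problem to a linear program in one dimension.

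The solution has a threshold $\theta$. Let $w$ be the lowest cost and $F$ the cost distribution. If $w\le\theta$, the auctioneer buys from the cheapest seller and pays $\theta$ in total, and the surplus $\theta-w$ is shared among the sellers. If $w>\theta$, she buys at price $w$ with probability
\[
\frac{1-F(w)}{1-F(\theta)},
\]
and otherwise cancels the procurement. This auction is optimal among all collusion-proof auctions with limited liability, including asymmetric and randomized ones. Every optimal auction cancels with the same probabilities.

The non-collusive optimum is never attainable, but the loss can be small. In the two-seller example with an item worth $2$, the auctioneer obtains $1.313$ rather than $1.333$. Without a lottery she obtains at most $1.186$. For large $N$, I compute the leading term of the loss exactly.

Two extensions follow. The exact solution assumes that the auctioneer would always buy absent collusion. If she would set a binding reserve price, I do not find the exact optimum, but the same family of auctions is optimal up to an error that is exponentially small in $N$. The second extension concerns dominant strategies. If truthful bidding is dominant and losers are unpaid, then every auction that ever buys admits profitable speculation, even with asymmetric sellers.

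\subsection{Related Literature}
The model of collusion, in which an uninformed third party proposes a side contract, is due to Laffont and Martimort (1997). Rings with side payments were studied earlier by Graham and Marshall (1987) and McAfee and McMillan (1992). The closest papers are Che and Kim (2006, 2009) and Pavlov (2008), which require only interim participation. From them I take the view that a ring faces a menu of quantities and total payments, and the use of virtual costs that reflect the ring's own participation constraints.

Aggarwal et al.\ (2021) point out that those mechanisms are not ex post individually rational, and obtain approximation guarantees in a model of intermediaries. Che, Condorelli, and Kim (2018) study cartels that cannot make side payments. Jeon (2005) studies limited liability for two agents with correlated types and complementary inputs. Gorelkina (2018) considers limited liability when collusion takes the form of information sharing. Payments to losers have been examined as a remedy for collusion by Hu, Offerman, and Onderstal (2011).

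Schummer (2000) and Goldberg and Hartline (2005) show that side payments leave few dominant-strategy mechanisms standing. Their colluders know each other's types. Cr\'emer (1996) allows private information within the coalition but studies Groves mechanisms, and Deng (2022) shows that speculation always pays in second-price auctions. Proposition \ref{p:ds} covers all dominant-strategy single-item auctions with unpaid losers, using a richer class of offers than Deng's posted price.

Section \ref{s:model} presents the model, and Section \ref{s:spec} the constraints imposed by speculation. Section \ref{s:opt} derives the optimal auction, which Section \ref{s:comp} compares with two benchmarks. The extensions are in Section \ref{s:ext} and concluding remarks in Section \ref{s:conc}. Proofs not given in the text are in the Appendix.

\section{Model}\label{s:model}
An auctioneer values one item at $B>0$. Each of $N\ge2$ risk-neutral sellers can supply it. Their private costs $v_1,\dots,v_N$ are drawn independently from a distribution $F$ on $[0,1]$ with density $f$. Write $G:=1-F$. The lowest cost $w:=\min_i v_i$ has density $\mu:=NG^{N-1}f$. Define
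\[
\gamma(z):=z+\frac{F(z)}{f(z)},\qquad \kappa(z):=z-\frac{G(z)}{f(z)}.
\]

\begin{assumption}[Regularity]\label{a:reg}
The density $f$ is positive and continuously differentiable on $[0,1]$, $F/f$ is nondecreasing, and $G/f$ is nonincreasing.
\end{assumption}

\begin{assumption}[No exclusion]\label{a:high}
$B\ge\gamma(1)$.
\end{assumption}

The monotonicity conditions hold if $f$ is log-concave, and they make $\gamma$ and $\kappa$ strictly increasing. Assumption \ref{a:reg} is maintained everywhere except in Section \ref{s:ds}. Assumption \ref{a:high} is used only where stated. Let $r$ be the largest $z\in[0,1]$ with $\gamma(z)\le B$. This is the optimal reserve price absent collusion, and $r=1$ under Assumption \ref{a:high}.

An \emph{auction} assigns to each profile of reports $v$ supply probabilities $x_i(v)\ge0$ and expected payments $t_i(v)$, all bounded and measurable. Let $Q:=\sum_i x_i\le1$ and $T:=\sum_i t_i$. The auctioneer's payoff is $R:=\E[BQ-T]$. Seller $i$'s interim supply probability and payoff are $X_i(v_i)$ and $U_i(v_i)$. The auction is \emph{admissible} if truthful reporting is a Bayesian equilibrium and \emph{limited liability} holds:\footnote{The constraint can then be met for every outcome of the auction's lotteries: pay $t_i-v_ix_i$ for sure, and reimburse $v_i$ upon delivery.}
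\[
t_i(v)\ge v_ix_i(v)\quad\text{for all $i$ and $v$.}
\]

Before the auction, a risk-neutral speculator proposes a side contract to all sellers. He collects their reports, bids on their behalf, and decides who delivers. He may randomize, or keep all sellers out. The pairs of delivery probability and receipts available to him therefore form the set
\[
\K:=\operatorname{conv}\big(\{(Q(v),T(v)):v\in[0,1]^N\}\cup\{(0,0)\}\big).
\]
A \emph{side contract} specifies, as bounded measurable functions of the reports, deliveries $y_i\ge0$, receipts $c$ with $(\sum_i y_i,c)\in\K$, and payments $s_i$ to the sellers. Let $Y_i$ and $V_i$ be seller $i$'s interim delivery probability and payoff under it.

If any seller declines, the offer lapses and all sellers bid truthfully. A side contract is \emph{acceptable} if truthful reporting to the speculator is a Bayesian equilibrium and $V_i\ge U_i$ for every $i$. The auction is \emph{collusion-proof} if no acceptable side contract has positive profit $\Pi:=\E[c-\sum_i s_i]$.\footnote{Requiring limited liability in side contracts would change nothing, because the speculator can pay $s_i=v_iy_i+V_i(v_i)$. Restricting attention to direct auctions is without loss, because additional messages only enlarge $\K$.} The auctioneer maximizes $R$ over admissible collusion-proof auctions. Collusion-proofness is thus a design requirement: I do not consider an auctioneer who invites a speculator in so that he can absorb losses.

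By Myerson (1981), truthful reporting in a side contract is an equilibrium if and only if each $Y_i$ is nonincreasing and $V_i(z)=V_i(0)-\int_0^zY_i$. Integration by parts gives
\begin{equation}\label{e:env}
\E[s_i]=V_i(0)+\E[\kappa(v_i)y_i]=V_i(1)+\E[\gamma(v_i)y_i].
\end{equation}
The same identities hold for the auction itself. Hence
\begin{equation}\label{e:profit}
\Pi=\E\Big[c-\sum_i\kappa(v_i)y_i\Big]-\E\Big[T-\sum_i\kappa(v_i)x_i\Big]-\sum_i\big[V_i(0)-U_i(0)\big].
\end{equation}
Since $U_i(1)\ge0$, every admissible auction also satisfies
\begin{equation}\label{e:rent}
\E[T]\ge\E[\gamma(w)Q].
\end{equation}
The non-collusive optimum is $R^M:=\E[(B-\gamma(w))^+]$, attained by a second-price auction with reserve price $r$.

\section{Speculation as a Design Constraint}\label{s:spec}

\subsection{The Buyout}
Let $P(q)$ be the largest $c$ such that $(q,c)$ lies in the closure of $\K$. This is the most a ring can collect for delivering with probability $q$. The function $P$ is concave and upper semicontinuous on a closed interval, hence continuous. Since $P(0)\ge0$, the ratio $P(q)/q$ is nonincreasing.

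Suppose the speculator pays the sellers with costs above a cutoff to give up some deliveries. Each unit withdrawn from a seller of cost $z$ saves $z$. It also requires overcompensating the sellers with higher costs, which takes away $G(z)/f(z)$. The net saving is $\kappa(z)$. The buyout pays unless withholding the unit lowers receipts by at least that much.

\begin{lemma}\label{l:buyout}
In an admissible collusion-proof auction, almost every $v$ with $Q(v)>0$ satisfies $T(v)=P(Q(v))$ and
\[
P(Q(v))-P(q)\ge\kappa(w)\,[Q(v)-q]\quad\text{for all }q\in[0,Q(v)].
\]
\end{lemma}

\subsection{Reduction to One Dimension}
Lemma \ref{l:buyout} involves the costs only through their minimum. Call $(q,S)$ a \emph{schedule} if $q:[0,1]\to[0,1]$ is nonincreasing, $S\ge0$ is bounded and measurable, and $c(w):=wq(w)+S(w)$ satisfies
\begin{equation}\label{e:chord}
c(w)-c(w')\ge\kappa(w)\,[q(w)-q(w')]\quad\text{whenever }w<w'.
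\end{equation}
Here $q$ stands for the probability of purchase and $S$ for the sellers' total surplus. For $\lambda\in(0,1]$, define the decreasing function
\[
J_\lambda(w):=B-w-(1-\lambda)\frac{F(w)}{f(w)}.
\]
The number $1-\lambda$ will serve as the multiplier on \eqref{e:rent}.

\begin{lemma}\label{l:reduce}
For every admissible collusion-proof auction and every $\lambda\in(0,1]$, there is a schedule with
\[
R\le\E[J_\lambda(w)q(w)-\lambda S(w)].
\]
Equality requires $Q(v)=q(w)$ for almost every $v$ with $q(w)>0$.
\end{lemma}

\section{The Optimal Collusion-Proof Auction}\label{s:opt}

\subsection{Characterization}
For $\theta\in(0,1)$, define
\[
q_\theta(w):=\min\Big\{1,\frac{G(w)}{G(\theta)}\Big\},\qquad S_\theta(w):=(\theta-w)^+.
\]
A \emph{$\theta$-auction} buys from a seller with the lowest report with probability $q_\theta(w)$, and pays $q_\theta(w)\max\{w,\theta\}$ in total. The auctioneer's payoff is
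\[
R(\theta):=\E[(B-w)q_\theta(w)-S_\theta(w)].
\]
The surplus left to the sellers exceeds the minimal information rent by
\[
\Delta(\theta):=\E\Big[S_\theta(w)-\frac{F(w)}{f(w)}\,q_\theta(w)\Big].
\]

It is not obvious that this surplus can be divided so as to give the right incentives. Sellers with costs above $\theta$ need rents, yet there is no surplus when they win. They must be paid when they lose, and no seller's share may be negative. The next lemma shows that the only obstacle is the aggregate one.

\begin{lemma}\label{l:impl}
If $\Delta(\theta)\ge0$, there is an admissible $\theta$-auction, and it is collusion-proof.\footnote{If only some sellers stay out, treat them as reporting $1$ and pay them nothing. This gives the ring the same delivery probability as an available profile of reports, with weakly lower receipts.}
\end{lemma}

To solve the program in Lemma \ref{l:reduce}, write $J_\lambda^+:=\max\{J_\lambda,0\}$ and define
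\[
H_\lambda(w):=\frac{f(w)}{G(w)^2}\int_w^1J_\lambda^+\,NG^Nf\,dz-\lambda\,[1-G(w)^N].
\]

\begin{lemma}\label{l:dual}
The function $H_\lambda$ has a unique zero $\theta_\lambda$ in $(0,1)$. This zero is continuous in $\lambda\in(0,1]$ and tends to $r$ as $\lambda\to0$. Every schedule satisfies
\[
\E[J_\lambda^+q-\lambda S]\le\E[J_\lambda^+q_{\theta_\lambda}-\lambda S_{\theta_\lambda}].
\]
Under Assumption \ref{a:high}, equality requires $q=q_{\theta_\lambda}$ almost everywhere.
\end{lemma}

\begin{proposition}\label{p:main}
Under Assumption \ref{a:high}, the highest payoff of an admissible collusion-proof auction is
\[
R^*=\max\{R(\theta):\theta\in(0,1),\ \Delta(\theta)\ge0\}.
\]
It is attained by a $\theta^*$-auction. If $\Delta(\theta_1)\ge0$, then $\theta^*=\theta_1$. Otherwise $\theta^*=\theta_\lambda$ for a $\lambda\in(0,1)$ with $\Delta(\theta_\lambda)=0$. Every optimal auction has $Q(v)=q_{\theta^*}(w)$ almost everywhere.
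\end{proposition}

The proof is short and shows how the lemmas fit together, so I give it here.

\begin{proof}
If $\Delta(\theta_1)\ge0$, take $\lambda=1$. Suppose instead that $\Delta(\theta_1)<0$. As $\lambda\to0$, we have $\theta_\lambda\to1$ and $\Delta(\theta_\lambda)\to1-\E[\gamma(w)]$. This limit is positive, because $\E[\gamma(w)]$ is the expected second-lowest cost. By continuity, some $\lambda\in(0,1)$ has $\Delta(\theta_\lambda)=0$. In both cases, $\theta^*:=\theta_\lambda$ satisfies $\Delta(\theta^*)\ge0$ and $(1-\lambda)\Delta(\theta^*)=0$.

Assumption \ref{a:high} gives $J_\lambda\ge B-\gamma\ge0$. By Lemmas \ref{l:reduce} and \ref{l:dual}, every admissible collusion-proof auction satisfies
\[
R\le\E[J_\lambda q_{\theta^*}-\lambda S_{\theta^*}]=R(\theta^*)+(1-\lambda)\Delta(\theta^*)=R(\theta^*).
\]
By Lemma \ref{l:impl}, every $\theta$ with $\Delta(\theta)\ge0$ yields such an auction, so the bound is attained and equals the stated maximum. The last claim follows from the equality conditions in Lemmas \ref{l:reduce} and \ref{l:dual}.
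\end{proof}

\subsection{Analysis of the Auction}
Limited liability forces the auctioneer to pay more when costs are high, which tempts the ring to overstate them. The lottery removes the temptation. Above the threshold, expected receipts are $wG(w)/G(\theta)$ and the delivery probability is $G(w)/G(\theta)$. The ratio of their derivatives is $\kappa(w)$. The speculator is therefore indifferent about a marginal buyout at every cutoff above $\theta$. Any slower decline in the purchase probability, at the same prices, would give him a profit.

Integrating shows that the procurement is canceled with probability $G(\theta)^N/(N+1)$. Raising $\theta$ makes cancellation rarer and raises the price paid when costs are low. The threshold $\theta_1$ balances these effects. The auctioneer moves beyond it only if it leaves too little surplus to pay the information rents.

\begin{example}
Let $N=2$, $B=2$, and $F(z)=z$. With $g:=1-\theta$,
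\[
R(\theta)=1+g-\frac{g^2}{3}-\frac{g^3}{2},\qquad
\Delta(\theta)=\frac13-g+\frac{g^2}{3}+\frac{g^3}{6}.
\]
The constraint $\Delta\ge0$ holds for $g$ up to about $0.396$, and $R$ increases in $g$ on that range. Hence $\theta^*\approx0.604$ and $R^*\approx1.313$, while $R^M=4/3$. The procurement is canceled with probability about $0.052$.
\end{example}

\section{A Comparison with Two Benchmarks}\label{s:comp}

\subsection{Auctions without a Lottery}
\begin{proposition}\label{p:det}
For any $B>0$, an admissible collusion-proof auction with $Q\in\{0,1\}$ almost everywhere satisfies
\[
R\le\max_{p\in[0,1]}(B-p)\,[1-G(p)^N].
\]
This bound falls short of $R^M$ by at least a positive constant times $(\log N)/N$ for large $N$. Moreover, no admissible collusion-proof auction, with or without a lottery, attains $R^M$.
\end{proposition}

The bound is what the auctioneer gets by posting a price to a fully informed cartel. Without a lottery, the sellers' private information about each other gives her nothing more. In the example, the bound is $32/27\approx1.185$.

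\subsection{The Non-Collusive Optimum}
Let $a^*\approx1.841$ be the positive root of $a+e^{-a}=2$.

\begin{proposition}\label{p:large}
Under Assumption \ref{a:high},
\[
\lim_{N\to\infty}N(R^M-R^*)=\min_{a\ge a^*}\Big\{Be^{-a}+\frac{a+e^{-a}-2}{f(0)}\Big\}.
\]
If $Bf(0)\le e^{a^*}-1\approx5.3$, the limit is $Be^{-a^*}\approx0.159B$.
\end{proposition}

In the latter case, collusion and limited liability together cost the auctioneer about $0.159/N$ of the item's value. The constant does not depend on the cost distribution.

\section{Extensions}\label{s:ext}

\subsection{A Binding Reserve Price}
When $B<\gamma(1)$, the auctioneer would like to exclude the highest costs altogether. The $\theta$-auctions do not, and I do not claim that they are exactly optimal. They err only when every cost exceeds $r$.

\begin{proposition}\label{p:low}
Suppose $0<B<\gamma(1)$ and $\Delta(r)>0$, which holds for all large $N$. Then there is an admissible collusion-proof $\theta$-auction such that every admissible collusion-proof auction satisfies
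\[
R\le R(\theta)+[\gamma(1)-B]\,G(r)^N.
\]
Consequently, the limit in Proposition \ref{p:large} holds for every $B>0$, with $R^*$ the supremum of attainable payoffs.
\end{proposition}

\subsection{Dominant Strategies}\label{s:ds}
In this part, costs are independent, and seller $i$'s distribution $F_i$ has a positive, continuously differentiable density $f_i$ on $[0,1]$. Neither symmetry nor monotone hazard rates are assumed. Let
\[
W(z):=\sup_{(q,c)\in\K}(c-zq),
\]
which is a convex function. The next lemma says that a collusion-proof auction acts as if the ring assigned each seller a shadow cost and then maximized its profit.

\begin{lemma}\label{l:shadow}
For an admissible collusion-proof auction, there are nondecreasing Lipschitz functions $\phi_i$ with $\phi_i(0)\le0$ and $\phi_i(1)\ge1$ that have the following property. For almost every $v$, with $z:=\min_i\phi_i(v_i)$,
\[
T(v)-zQ(v)=W(z),\qquad\text{and}\qquad x_i(v)>0\text{ only if }\phi_i(v_i)=z.
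\]
\end{lemma}

\begin{proposition}\label{p:ds}
Consider an admissible auction in which truthful reporting is a dominant strategy and $t_i(v)=0$ whenever $x_i(v)=0$. If it is collusion-proof, then $Q=0$ almost everywhere.
\end{proposition}

Collusion-proofness makes the winner's payoff independent of the losers' bids. Dominant strategies make it depend on how close the best loser was. The two are compatible only if there is never a winner. Since a seller who declines the side contract has a dominant strategy, the result does not rest on beliefs after a refusal.

\section{Conclusion}\label{s:conc}
Limited liability rules out the costless prevention of collusion. The best response is to share a fixed payment among the sellers when the lowest cost is low, and to buy at cost through a lottery when it is high. The lottery is determined by the condition that a speculator cannot gain from buying out high-cost sellers and withholding their supply.

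Two questions remain. One is the exact optimum when the reserve price would bind. The other is protection against rings that include only some of the sellers, which the present analysis does not cover.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{l:buyout}]
Fix a cutoff $z\in[0,1)$ and a point $(q,c)\in\K$. Let
\[
D:=\{v:\ w\ge z,\ Q(v)>q,\ T(v)-c<\kappa(z)[Q(v)-q]\}.
\]
I show that $D$ is null by constructing an acceptable side contract.

\emph{Step 1: withholding.} On $D$, the speculator obtains $(q,c)$ from the auction and assigns deliveries $(q/Q(v))x_i(v)$. Elsewhere he passes on the reports. The resulting interim deliveries satisfy $\tilde Y_i\le X_i$, with equality below $z$.

\emph{Step 2: monotonicity.} I iron $\tilde Y_i$ by resampling, as in Myerson (1981) and Hartline and Lucier (2010). For $u\in[F(z),1]$, let $h(u):=\int_z^{F^{-1}(u)}\tilde Y_i\,dF$, and let $\hat h$ be its least concave majorant. The set of costs $b$ with $\hat h(F(b))>h(F(b))$ is a countable union of disjoint open intervals. If seller $i$ reports a cost in one of them, the speculator redraws it from $F$ conditional on that interval and then applies Step 1. Redrawing leaves the joint distribution of reports unchanged. It therefore preserves expected receipts, each seller's ex ante delivery probability, and the other sellers' interim deliveries.

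Let $Y_i(b)$ be $X_i(b)$ for $b<z$, the right derivative of $\hat h$ at $F(b)$ for $z\le b<1$, and $0$ for $b=1$. After redrawing, almost every type $b$ has interim delivery $Y_i(b)$. If $b$ lies in an ironed interval $(\alpha,\beta)$, then $\hat h\ge h$ implies that $Y_i(b)$ is at most the $F$-average of $\tilde Y_i$ over $(b,\beta)$, which is at most $X_i(b)$. Outside these intervals, $Y_i=\tilde Y_i\le X_i$ almost everywhere. By right continuity, $Y_i\le X_i$ everywhere, and so $Y_i$ is nonincreasing on $[0,1]$.

If seller $i$ reports one of the exceptional costs $b$, which form a null set, the speculator passes on the reports and moves a fraction $1-Y_i(b)/X_i(b)$ of $i$'s deliveries to another seller (none if $X_i(b)=0$). Every type then has interim delivery exactly $Y_i$.

\emph{Step 3: profit.} Choose payments so that $V_i(b)=U_i(0)-\int_0^bY_i$. Then $V_i\ge U_i$, so the contract is acceptable. The difference $X_i-Y_i$ is nonnegative and vanishes below $z$, and $\sum_i\E[X_i-Y_i]=\E[\1_D(Q-q)]$. Since $\kappa$ is increasing, \eqref{e:profit} gives
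\[
\Pi\ge\E\big[\1_D\,\{c-T+\kappa(z)(Q-q)\}\big].
\]
The integrand is positive on $D$, so $D$ is null.

Apply this to all rational $z$ and to a countable dense subset of $\K$. By continuity, almost every $v$ satisfies $T(v)-P(q)\ge\kappa(w)[Q(v)-q]$ for all $q<Q(v)$. Letting $q\uparrow Q(v)$ gives $T(v)\ge P(Q(v))$, and the reverse inequality holds by the definition of $P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reduce}]
Let $\Omega$ be the full-measure set of profiles at which either $Q=0$ or the conclusions of Lemma \ref{l:buyout} hold. Define the nonincreasing function
\[
\hat q(w):=\sup\{Q(v):v\in\Omega,\ \min_iv_i\ge w\},
\]
with $\sup\emptyset=0$. Take profiles approaching this supremum. Limited liability, Lemma \ref{l:buyout}, the monotonicity of $\kappa$, and the continuity of $P$ give, for $w<w'$,
\begin{equation}\label{e:hat}
P(\hat q(w))\ge w\hat q(w),\qquad P(\hat q(w))-P(\hat q(w'))\ge\kappa(w)[\hat q(w)-\hat q(w')].
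\end{equation}

Let $j(w):=[B-(1-\lambda)\gamma(w)]\hat q(w)-\lambda P(\hat q(w))$. If $\hat q(w)=0$, then $j(w)\le0$. Where $\hat q>0$, the ratio $j/\hat q$ is nonincreasing, because $\gamma$ is increasing and $P(q)/q$ is nonincreasing in $q$. Thus $\{j>0\}$ is empty or an interval starting at $0$. Set $(q,c)=(\hat q,P(\hat q))$ on it and $(q,c)=(0,0)$ elsewhere, and let $S:=c-wq$. By \eqref{e:hat} and $\kappa(w)\le w$, this is a schedule. Also $J_\lambda q-\lambda S=j^+$.

By \eqref{e:rent},
\[
R\le\E\big[\{B-(1-\lambda)\gamma(w)\}Q-\lambda T\big].
\]
Consider $v\in\Omega$. If $Q(v)=0$, the integrand is at most $0$. Otherwise $0<Q(v)\le\hat q(w)$ and $T(v)/Q(v)\ge P(\hat q(w))/\hat q(w)$, so the integrand is at most $j(w)Q(v)/\hat q(w)$. In both cases it is at most $j^+(w)$. When $j(w)>0$, equality requires $Q(v)=\hat q(w)=q(w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:impl}]
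Break ties uniformly. Each seller's interim supply probability is $X(b)=q_\theta(b)G(b)^{N-1}$, which is decreasing. Let
\[
U(b):=\frac{\Delta(\theta)}{N}+\int_b^1X(z)\,dz.
\]
Then $U\ge0$ and $N\,\E[U(v_i)]=\E[S_\theta(w)]$. It suffices to find $u_i(v)\ge0$ with $\sum_iu_i=(\theta-w)^+$ and $\E[u_i\mid v_i]=U(v_i)$. The payments $t_i=v_ix_i+u_i$ then define an admissible $\theta$-auction.

\emph{Step 1: dividing the surplus.} Let $\omega(b):=U(\max\{b,\theta\})/U(\theta)\in[0,1]$ and $e:=\E[\omega(v_i)]$. Mark each seller independently with probability $\omega(v_i)$. Fix $z\in(0,\theta)$ and put $p:=F(z)<e$. Call a seller \emph{low} if his cost is below $z$, and \emph{middle} if he is marked but not low. Low sellers are always marked. Let $\pi(z)$ be the probability that at least two sellers are low. Then
\begin{equation}\label{e:both}
\Pr[\text{there is a low seller and a middle seller}]\ge(1-p/e)\,\pi(z).
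\end{equation}
To see this, condition on the set of marked sellers. Its members are independently low with probability $p/e$. If the set is nonempty, its first member is middle with probability $1-p/e$. Independently, some other member is low with probability at least that of two or more members being low.

Whenever there is a low seller, distribute one unit as follows. If there is no middle seller, split it equally among the low sellers. Otherwise split a fraction $\alpha(z)$ equally among the middle sellers, and the rest equally among the low sellers. By \eqref{e:both}, $\alpha(z)\in[0,1]$ can be chosen so that the middle sellers receive $(1-p/e)\pi(z)$ in expectation. The low sellers then receive $NpG(z)^{N-1}+(p/e)\pi(z)$ in expectation. By symmetry, a seller expects $\pi(z)/(Ne)$ conditional on being middle, and $G(z)^{N-1}+\pi(z)/(Ne)$ conditional on being low.

Let $u_i(v)$ be seller $i$'s share, averaged over the marks and integrated over $z\in(0,\theta)$. Then $u_i\ge0$ and $\sum_iu_i=(\theta-w)^+$. With $k:=\int_0^\theta\pi(z)\,dz/(Ne)$,
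\[
\E[u_i\mid v_i=b]=\int_0^\theta\1_{\{b<z\}}G(z)^{N-1}dz+k\,\omega(b).
\]
The function $U$ has the same form, with $U(\theta)$ in place of $k$. Both have mean $\E[S_\theta(w)]/N$, so $k=U(\theta)$.

\emph{Step 2: collusion-proofness.} The set $\K$ is the convex hull of the points $(G(b),\,bG(b))/G(\theta)$ for $b\in[\theta,1]$. At such a point, $c-\kappa(w)q$ equals $[b-\kappa(w)]G(b)/G(\theta)$. Its derivative in $b$ is
\[
\frac{f(b)}{G(\theta)}\,[\kappa(w)-\kappa(b)].
\]
It is therefore maximized at $b=\max\{w,\theta\}$, which is the truthful outcome. For every side contract and every $v$,
\[
c-\sum_i\kappa(v_i)y_i\le c-\kappa(w)\sum_iy_i\le T-\kappa(w)Q=T-\sum_i\kappa(v_i)x_i.
\]
An acceptable contract has $V_i(0)\ge U_i(0)$, so \eqref{e:profit} gives $\Pi\le0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dual}]
Drop the subscript $\lambda$ from $J$ and $H$, and write
\[
A(w):=\int_w^1J^+NG^Nf\,dz,\qquad M_1:=\frac{fA}{G^2},\qquad M_0:=\lambda(1-G^N),
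\]
so that $H=M_1-M_0$ and $M_0'=\lambda\mu$. Since $J^+$ is nonincreasing,
\begin{equation}\label{e:A}
A\le J^+\frac{N}{N+1}G^{N+1}.
\end{equation}
Hence $M_1$ extends to a Lipschitz function on $[0,1]$ with $M_1(1)=0$. Also $H(0)>0$ and $H(1)=-\lambda$.

\emph{Step 1: $H'<0$ at every $w\in(0,1)$ with $H(w)\le0$.} Monotonicity of $F/f$ gives $f'/f\le f/F$. With \eqref{e:A},
\[
M_1'=M_1\Big(\frac{f'}{f}+\frac{2f}{G}\Big)-J^+NG^{N-2}f^2
\le M_1f\Big(\frac1F+\frac2G-\frac{N+1}{G}\Big)=M_1f\,\frac{1-NF}{FG}.
\]
If $NF\ge1$, then $M_1'\le0<\lambda\mu$. Otherwise, $H\le0$ and Bernoulli's inequality give $M_1\le\lambda(1-G^N)<\lambda NF$ and $0<1-NF\le G^N$. So again $M_1'<\lambda NG^{N-1}f=\lambda\mu$.

It follows that $H$ has a unique zero $\theta=\theta_\lambda$, that $H>0$ on $[0,\theta)$, and that $H<0$ and $H'<0$ on $(\theta,1)$. Since $H_\lambda(w)$ is continuous in $\lambda$, so is $\theta_\lambda$. For $w<r$, $A(w)$ stays bounded away from zero as $\lambda\to0$, so eventually $H(w)>0$. For $r<w<1$, eventually $J(w)<0$, so $A(w)=0$ and $H(w)<0$. Thus $\theta_\lambda\to r$.

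\emph{Step 2: the buyout constraints.} Given a schedule, let
\[
\Phi(w):=c(w)-\kappa(w)q(w)+\int_0^w\kappa'q\,dz=S(w)+\frac{G(w)}{f(w)}q(w)+\int_0^w\kappa'q\,dz.
\]
For $w<w'$, \eqref{e:chord} gives
\[
\Phi(w')-\Phi(w)\le\int_w^{w'}\kappa'(z)[q(z)-q(w')]\,dz\le[\kappa(w')-\kappa(w)][q(w)-q(w')].
\]
Summing over finer and finer partitions shows that $\Phi$ is nonincreasing.

Let $M:=M_0$ on $[0,\theta]$ and $M:=M_1$ on $[\theta,1]$. This function is Lipschitz and nonnegative, and vanishes at $0$ and $1$. Hence $I:=\int_0^1M'\Phi\,dw=-\int M\,d\Phi\ge0$. By Fubini's theorem and $\kappa'=1-(G/f)'$,
\[
I=\int_0^1M'S\,dw+\int_0^1q\Big[M'\frac Gf-M\kappa'\Big]dw
=\int_0^1M'S\,dw+\int_0^1\frac qG\Big(\frac{MG^2}{f}\Big)'dw.
\]

\emph{Step 3: the bound.} Note that $J^+\mu=-A'/G$. Put $K:=HG^2/f$. The function $MG^2/f-A$ equals $-K$ on $[0,\theta]$ and $0$ on $[\theta,1]$. The function $M'-\lambda\mu$ equals $0$ on $(0,\theta)$ and $H'$ on $(\theta,1)$. Adding $I$ to the objective therefore gives
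\[
\E[J^+q-\lambda S]+I=-\int_0^\theta K'\,\frac qG\,dw+\int_\theta^1H'S\,dw.
\]
This identity also holds for $(q_\theta,S_\theta)$. For that pair, $\Phi$ is constant, $q_\theta=1$ on $[0,\theta]$, and $S_\theta=0$ on $[\theta,1]$. Subtracting,
\begin{equation}\label{e:gap}
\E[J^+q_\theta-\lambda S_\theta]-\E[J^+q-\lambda S]
=\int_0^\theta(-K')\,\frac{1-q}{G}\,dw+\int_\theta^1(-H')S\,dw+I.
\end{equation}
The last two terms are nonnegative. The function $\eta:=(1-q)/G$ is nonnegative and nondecreasing, $K>0$ on $[0,\theta)$, and $K(\theta)=0$. So the first term equals $K(0)\eta(0+)+\int_{(0,\theta)}K\,d\eta\ge0$.

\emph{Step 4: equality.} Under Assumption \ref{a:high}, $M>0$ on $(0,1)$. If \eqref{e:gap} is zero, then $q=1$ on $(0,\theta)$, $S=0$ almost everywhere on $(\theta,1)$, and $\Phi$ is constant on $(0,1)$. On $(\theta,1)$, the last two facts imply that $q$ is locally absolutely continuous with $(G/f)q'=-q$, so $q$ is proportional to $G$. Constancy of $\Phi$ across $\theta$, together with $S\ge0$, gives $q(\theta+)\ge q(\theta-)=1$. Hence $q=q_\theta$ almost everywhere.
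\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
If $Q=0$ almost everywhere, then $R\le0$. Otherwise Lemma \ref{l:buyout} gives $T=p:=P(1)$ at almost every profile with $Q=1$. Limited liability requires $w\le p$ at those profiles and $T\ge0$ at the others. Thus $R\le(B-p)^+\Pr[w\le p]$, which gives the bound.

Next, $R^M\ge B-\E[\gamma(w)]=B-O(1/N)$, while
\[
B-(B-p)[1-G(p)^N]=p\,[1-G(p)^N]+B\,G(p)^N.
\]
If $F(p)\le(\log N)/(2N)$, the second term is at least of order $N^{-1/2}$. Otherwise $G(p)^N\le N^{-1/2}$ and $p\ge(\log N)/(2N\max f)$, so the first term is at least of order $(\log N)/N$.

Finally, by \eqref{e:rent}, $R=R^M$ requires $Q=\1_{\{w<r\}}$ almost everywhere, so the bound applies. For $p>0$, a second-price auction with reserve price $p$ earns strictly more than $(B-p)[1-G(p)^N]$ absent collusion. The bound is therefore strictly below $R^M$, a contradiction.
\end{proof}

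\begin{proof}[Proof of Proposition \ref{p:large}]
The following calculation is valid for any $B>0$. We have
\[
R^M-R(\theta)=\E\big[(B-\gamma(w))^+-(B-\gamma(w))q_\theta(w)\big]+\Delta(\theta).
\]
Write $F(\theta)=a/N$ and $\xi:=NF(w)$, so that $1-q_\theta(w)=(\xi-a)^+/(N-a)$. The density $(1-\xi/N)^{N-1}$ of $\xi$ converges to $e^{-\xi}$ and is bounded by $e^{-\xi/2}$. The term $\E[(\gamma(w)-B)^+]$ is zero or exponentially small. By dominated convergence, uniformly for $a$ in bounded sets,
\[
N\,\E\big[(B-\gamma)^+-(B-\gamma)q_\theta\big]\to Be^{-a},\qquad
N\Delta(\theta)\to\frac{(a-1+e^{-a})-1}{f(0)}.
\]
The second limit is negative for $a<a^*$ and positive for $a>a^*$.

Large values of $a$ can be ignored. Indeed, $R^M-R(\theta)\ge\E[(\theta-w)^+]-\E[F(w)/f(w)]$, and the right side increases in $\theta$. So, uniformly over $a\ge\bar a$, the lower limit of $N[R^M-R(\theta)]$ is at least $(\bar a-2)/f(0)$.

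The infimum of $N[R^M-R(\theta)]$ subject to $\Delta(\theta)\ge0$ thus converges to the stated minimum, and Proposition \ref{p:main} gives the result. The expression in braces is convex in $a$, with its unconstrained minimum at $e^a=1+Bf(0)$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
As $N\to\infty$, $\Delta(r)\to r>0$. Given $\Delta(r)>0$ and $\theta_\lambda\to r$, the argument for Proposition \ref{p:main} yields $\lambda$ such that $\theta:=\theta_\lambda$ has $\Delta(\theta)\ge0$ and $(1-\lambda)\Delta(\theta)=0$. By Lemmas \ref{l:reduce} and \ref{l:dual},
\[
R\le\E[J_\lambda^+q_\theta-\lambda S_\theta]=R(\theta)+\E[(J_\lambda^+-J_\lambda)q_\theta].
\]
Since $J_\lambda\ge B-\gamma$, we have $J_\lambda^+-J_\lambda\le[\gamma(1)-B]\1_{\{w>r\}}$. Lemma \ref{l:impl} supplies the $\theta$-auction. The error is $o(1/N)$, so the calculation in the preceding proof gives the last claim.
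\end{proof}

\begin{proof}[Proof of Lemma \ref{l:shadow}]
\emph{Step 1: multipliers.} As in Jullien (2000), I attach a probability distribution $\Lambda_i$ on $[0,1]$ to seller $i$'s participation constraints, and identify it with its CDF. Let $\mathcal Y$ be the convex set of feasible rules $(y,c)$ with nonincreasing interim deliveries. Define
\[
\rho_i(b):=b+\frac{F_i(b)-\Lambda_i(b)}{f_i(b)},\qquad
L(y,c;\Lambda):=\E\Big[c-\sum_i\rho_i(v_i)y_i\Big]-\sum_i\int U_i\,d\Lambda_i.
\]
For any payments that make $(y,c)$ truthful, integration by parts gives
\[
L=\Pi+\sum_i\int(V_i-U_i)\,d\Lambda_i.
\]
The cheapest acceptable payments have $\min_b[V_i(b)-U_i(b)]=0$. Their profit is therefore $\min_\Lambda L$, which is at most $0$ by collusion-proofness.

The function $L$ is affine in each argument. It is weakly continuous in $\Lambda$, because $V_i-U_i$ is continuous. The minimax theorem (Fan, 1953) states that $\min_\Lambda\sup_{\mathcal Y}L=\sup_{\mathcal Y}\min_\Lambda L$ whenever $L$ is convex and lower semicontinuous in $\Lambda$ on a compact convex set, and concave on the convex set $\mathcal Y$. So some $\Lambda$ has $L\le0$ throughout $\mathcal Y$. Since $L(x,T;\Lambda)=0$, the rule $(x,T)$ maximizes $\E[c-\sum_i\rho_iy_i]$ over $\mathcal Y$.

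\emph{Step 2: ironing.} Let $h_i(u):=\int_0^{F_i^{-1}(u)}\rho_i\,dF_i$, and let $\hat h_i$ be its greatest convex minorant. Because $\Lambda_i$ is nondecreasing and $f_i$ is positive and continuously differentiable, there is a constant $C$ with
\[
\rho_i(b')-\rho_i(b)\le C(b'-b)\quad\text{for }b<b'.
\]
In particular, $\rho_i(b+)\le\rho_i(b-)$. At an interior contact point $u=F_i(b)$, where $h_i=\hat h_i$,
\[
\rho_i(b-)\le\hat h_i'(u-)\le\hat h_i'(u+)\le\rho_i(b+),
\]
so all four are equal. Away from contact points, $\hat h_i$ is locally affine. Hence $\phi_i(b):=\hat h_i'(F_i(b))$ is nondecreasing, equals $\rho_i$ at interior contact points, and is constant between contact points. It is therefore $C$-Lipschitz, and extends continuously to $[0,1]$. Both endpoints are contact points, so $\phi_i(0)\le\rho_i(0+)\le0$ and $\phi_i(1)\ge\rho_i(1-)\ge1$.

For nonincreasing $Y$, integration by parts gives $\E[\rho_iY]\ge\E[\phi_iY]$. Equality holds if $Y$ depends on the cost only through $\phi_i$.

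\emph{Step 3: pointwise optimality.} Fix a finite set $\K'\subseteq\K$. At each $v$, choose a maximizer of $c-zq$ over $\K'$, and assign the delivery to a seller with $\phi_i(v_i)=z$, breaking ties in a fixed order. This rule lies in $\mathcal Y$ and depends on costs only through the $\phi_i$. Thus
\[
\E\Big[\max_{\K'}(c-zq)\Big]\le\E\Big[T-\sum_i\rho_ix_i\Big]\le\E\Big[T-\sum_i\phi_ix_i\Big]\le\E[T-zQ]\le\E[W(z)].
\]
As $\K'$ increases to a dense subset of $\K$, the left side tends to $\E[W(z)]$. The last two inequalities hold pointwise, so they are equalities almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ds}]
Suppose $Q>0$ with positive probability. Then some profile has $T\ge wQ>0$, so $W>0$ on an interval $(0,\bar z)$ with $\bar z<1$. Consider a profile at which the conclusions of Lemma \ref{l:shadow} hold and the lowest shadow cost lies in $(0,\bar z)$. It has $T>0$, and hence $Q>0$, because losers are unpaid.

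Call $v_{-1}$ \emph{regular} if those conclusions hold at $(v_1,v_{-1})$ for almost every $v_1$, and call $\min_{j\ne1}\phi_j(v_j)$ its \emph{level}. Almost every $z\in(0,\bar z)$ is the level of a regular profile. Indeed, by Fubini's theorem there is a null set $Z$ such that, for $v_2\notin Z$, almost every choice of the remaining costs gives a regular profile. Since $\phi_2$ is Lipschitz, $\phi_2(Z)$ is null. For $z\notin\phi_2(Z)$, take $v_2$ with $\phi_2(v_2)=z$, and take the remaining costs near $1$.

Choose regular profiles with levels $z<z'$ in $(0,\bar z)$, such that $W$ is differentiable at $z$ and $\phi_1^{-1}(z)$ is a single point $a\in(0,1)$. These two requirements exclude only countably many $z$. Let $u(v_1)$ and $\tilde u(v_1)$ be seller 1's payoffs against the two profiles. By dominant-strategy incentive compatibility, each is Lipschitz with derivative $-x_1$ almost everywhere.

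For almost every $v_1<a$, seller 1 alone has the lowest shadow cost against either profile. So $x_1=Q$ and $t_1=T$, and his payoff is
\[
W(\phi_1(v_1))+[\phi_1(v_1)-v_1]\,Q,
\]
where $-Q$ is a subgradient of $W$ at $\phi_1(v_1)$. As $v_1\uparrow a$, these subgradients converge to $W'(z)$. Therefore
\[
u(a)=\tilde u(a)=W(z)-(z-a)W'(z).
\]

Against the first profile, almost every $v_1>a$ has $x_1=t_1=0$, so $u(a)=0$. Against the second, almost every $v_1$ slightly above $a$ has $z<\phi_1(v_1)<z'$, and so $x_1=Q>0$. Thus $\tilde u$ is strictly decreasing just to the right of $a$. It is nonnegative by limited liability, so $\tilde u(a)>0$. This is a contradiction.
\end{proof}

\section*{References}
\begin{description}
\item Aggarwal, G., K. Bhawalkar, G. Guruganesh, and A. Perlroth (2021). ``Maximizing Revenue in the Presence of Intermediaries.'' arXiv:2111.10472.
\item Che, Y.-K., D. Condorelli, and J. Kim (2018). ``Weak Cartels and Collusion-Proof Auctions.'' \emph{Journal of Economic Theory} 178, 398--435.
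\item Che, Y.-K., and J. Kim (2006). ``Robustly Collusion-Proof Implementation.'' \emph{Econometrica} 74, 1063--1107.
\item Che, Y.-K., and J. Kim (2009). ``Optimal Collusion-Proof Auctions.'' \emph{Journal of Economic Theory} 144, 565--603.
\item Cr\'emer, J. (1996). ``Manipulations by Coalitions under Asymmetric Information: The Case of Groves Mechanisms.'' \emph{Games and Economic Behavior} 13, 39--73.
\item Deng, S. (2022). ``Speculation in Procurement Auctions.'' arXiv:2203.03044.
\item Fan, K. (1953). ``Minimax Theorems.'' \emph{Proceedings of the National Academy of Sciences} 39, 42--47.
\item Goldberg, A. V., and J. D. Hartline (2005). ``Collusion-Resistant Mechanisms for Single-Parameter Agents.'' \emph{Proceedings of SODA}.
\item Gorelkina, O. (2018). ``Collusion via Information Sharing and Optimal Auctions.'' Working paper, University of Liverpool.
\item Graham, D. A., and R. C. Marshall (1987). ``Collusive Bidder Behavior at Single-Object Second-Price and English Auctions.'' \emph{Journal of Political Economy} 95, 1217--1239.
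\item Hartline, J. D., and B. Lucier (2010). ``Bayesian Algorithmic Mechanism Design.'' \emph{Proceedings of STOC}.
\item Hu, A., T. Offerman, and S. Onderstal (2011). ``Fighting Collusion in Auctions: An Experimental Investigation.'' \emph{International Journal of Industrial Organization} 29, 84--96.
\item Jeon, D.-S. (2005). ``Failure to Collude in the Presence of Asymmetric Information.'' Working paper, Universitat Pompeu Fabra.
\item Jullien, B. (2000). ``Participation Constraints in Adverse Selection Models.'' \emph{Journal of Economic Theory} 93, 1--47.
\item Laffont, J.-J., and D. Martimort (1997). ``Collusion under Asymmetric Information.'' \emph{Econometrica} 65, 875--911.
\item McAfee, R. P., and J. McMillan (1992). ``Bidding Rings.'' \emph{American Economic Review} 82, 579--599.
\item Myerson, R. B. (1981). ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6, 58--73.
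\item Pavlov, G. (2008). ``Auction Design in the Presence of Collusion.'' \emph{Theoretical Economics} 3, 383--429.
\item Schummer, J. (2000). ``Manipulation through Bribes.'' \emph{Journal of Economic Theory} 91, 180--198.
\end{description}

\end{document}
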